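\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\hbox{\rm cl}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}

\title[Irreducible Matroids and Minors of Unions]
{Irreducible Matroids and \\ Minors of Matroid Unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A theorem of Mason and Ingleton characterizes the unions of matroids
  of rank one, that is, the transversal matroids.  In 1971, Welsh
  asked which matroids are unions in any nontrivial way.  We show that
  this property can be decided in polynomial time in rank at most four
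  and that it is NP-complete in each fixed rank greater than four.  We
  also prove that taking unions creates no new $3$-connected binary
  minors and, more generally, no new $3$-connected rigid minors.  From
  this we deduce Recski's conjecture that a union of graphic matroids
  is either graphic or nonbinary.
\end{abstract}

\maketitle

\section{Introduction}

Each set in a presentation of a transversal matroid can be viewed as a
matroid of rank one, and the transversal matroid is the union of these
matroids.  From this point of view, the theorem of Mason~\cite{mason}
and Ingleton~\cite{ing} tells us, in terms of the ranks of unions and
intersections of cyclic flats, when a matroid can be factored
completely into matroids of rank one.  Bonin, Kung, and de
Mier~\cite{bkm} gave a unified account of this and related criteria,
in which the factors are computed from the lattice of cyclic flats.

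A matroid $M$ is \emph{reducible} if $M=M_1\vee M_2$ for two matroids
that both differ from $M$; otherwise it is \emph{irreducible}.
Welsh~\cite{welsh} posed the problem of characterizing irreducible
matroids.  After early work by Lov\'asz and Recski~\cite{lr} on unions
of graphic matroids, Cunningham~\cite{cun} solved the problem for
binary matroids.

\begin{thm}\label{thm:cun}
  A loopless binary matroid $M$ with at least two elements is
  irreducible if and only if $M$ and all of its single-element
  deletions are connected.
\end{thm}

One would like a criterion, in the spirit of this result or that of
Mason and Ingleton, that applies to all matroids.  Our first main
result locates exactly where efficient criteria stop.  In it, a matroid
is given by listing its elements and its bases.

\begin{thm}\label{thm:dich}
  Fix an integer $t$.  Deciding whether a matroid of rank $t$ is
  reducible takes polynomial time if $t\leq 4$ and is NP-complete if
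  $t\geq 5$.
\end{thm}

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, irreducible matroids have no
good characterization, even in rank five.

A second old problem asks what a union can inherit from its factors.
Recski~\cite{rec} conjectured that if a union of graphic matroids is
binary, then it is graphic.  This was known when the factors are all
equal~\cite{lr} and for two factors when one of them has a very
special form~\cite{cr}.  In a similar direction, Sims~\cite{sims}
showed that unions of matroids with no $M(K_4)$-minor have no
$M(K_4)$-minor.  Our second main result contains both the conjecture
and this theorem of Sims.  It concerns rigid matroids, in the sense of
Dress and Wenzel~\cite{dw}; these include all binary matroids and all
finite projective geometries of rank at least three.

\begin{thm}\label{thm:minor}
  Let $N$ be a $3$-connected rigid matroid with at least four
  elements.  If $M_1\vee M_2\vee\cdots\vee M_k$ has an $N$-minor, then
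  so does some $M_i$.
\end{thm}

Section~\ref{sec:back} collects the facts about unions and valuations
that we need.  We prove Theorem~\ref{thm:minor}, in a form that covers
all induced matroids, in Section~\ref{sec:minor}.  The idea of putting
costs on the edges of a presentation to get a valuation is due to
Murota~\cite{mur}, and it underlies the study of valuated transversal
matroids in~\cite{fo,fr}; here we use a cost on a single edge and
exploit the rigidity of the minor.  In Section~\ref{sec:char} we
extend Theorem~\ref{thm:cun} to rigid matroids, characterize the
matroids that have a factor of rank one, and settle rank four.
Section~\ref{sec:hard} completes the proof of Theorem~\ref{thm:dich}.
In the last section we deduce Recski's conjecture and show that there
are uncountably many complete classes in the sense of Ingleton.

All matroids are finite.  For terms that we do not define,
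see~\cite{ox}.  We write $X\cup x$ and $X-x$ for $X\cup\{x\}$ and
$X-\{x\}$.

\section{Background}\label{sec:back}

By adding loops, we may take the factors of a union to have the same
ground set $E$.  The independent sets of $M_1\vee M_2$ are the sets
$I_1\cup I_2$ with $I_i$ independent in $M_i$.  We use $r$ and $\cl$
for the rank function and closure operator of $M$, and $r_i$ and
$\cl_i$ for those of $M_i$.  By the matroid union
theorem~\cite[Section 11.3]{ox}, the rank of $X$ in $M_1\vee M_2$ is
\begin{equation}\label{eq:union}
  \min_{Y\subseteq X}\,\bigl(r_1(Y)+r_2(Y)+|X-Y|\bigr).
\end{equation}
A set is \emph{cyclic} if it is a union of circuits, and $\mcZ(M)$
denotes the set of cyclic flats of $M$.  The next lemma is standard;
we include the proof since we use each part of it.

\begin{lemma}\label{lem:union}
  For matroids $M$, $M_1$, and $M_2$ on $E$, we have $M=M_1\vee M_2$
  if and only if
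  \begin{align}
    r_1(X)+r_2(X) &\geq r(X) \quad\text{for all independent sets $X$
      of $M$, and}\label{eq:low}\\
    r_1(F)+r_2(F) &\leq r(F) \quad\text{for all
      $F\in\mcZ(M)$.}\label{eq:up}
  \end{align}
  When these conditions hold,
  \begin{enumerate}
  \item $r(X)=r_1(X)+r_2(X)$ for each cyclic set $X$ of $M$,
  \item each flat of $M_1$ or $M_2$ is a flat of $M$, and
  \item $F=\cl_1(F)\cap\cl_2(F)$ for each $F\in\mcZ(M)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assume that $M=M_1\vee M_2$.  Inequality (\ref{eq:low}) holds for
  all sets $X$ by formula (\ref{eq:union}).  If $Y$ attains the
  minimum in that formula, then each element of $X-Y$ is a coloop of
  $M|X$.  This gives statement (1) and hence inequality (\ref{eq:up}).
  If $C$ is a circuit of $M$ and $x\in C$, then
  \begin{equation*}
    r_1(C-x)+r_2(C-x)\geq |C|-1=r_1(C)+r_2(C),
  \end{equation*}
  so $x\in\cl_i(C-x)$ for both $i$.  Statement (2) follows.  If
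  $F\in\mcZ(M)$ and $x\in\cl_1(F)\cap\cl_2(F)$, then $r(F\cup x)\leq
  r_1(F)+r_2(F)=r(F)$, which gives statement (3).

  Conversely, by inequality (\ref{eq:low}) and formula
  (\ref{eq:union}), independent sets of $M$ are independent in
  $M_1\vee M_2$.  Applying inequality (\ref{eq:up}) to the closure of
  a circuit $C$ of $M$ gives $r_1(C)+r_2(C)<|C|$, so $C$ is dependent
  in $M_1\vee M_2$.
\end{proof}

\begin{cor}\label{cor:pos}
  If $M=M_1\vee M_2$ has no coloops, then $r(M)=r(M_1)+r(M_2)$.  Thus,
  a matroid with no coloops is reducible if and only if it is the
  union of two matroids of positive rank.
\end{cor}

Let $L$ be a matroid and let $\Gamma$ be a bipartite graph with vertex
classes $E$ and $E(L)$.  The subsets of $E$ that can be matched in
$\Gamma$ onto independent sets of $L$ are the independent sets of the
\emph{induced matroid} $\Gamma(L)$.  Transversal matroids are induced
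from free matroids.  The union $M_1\vee\cdots\vee M_k$ is induced from
the direct sum of disjoint copies of its factors by joining each
element of $E$ to its $k$ copies.

A \emph{valuation} of a matroid is a real function $\nu$ on its bases
with the following property: for any bases $B$ and $B'$ and any $x\in
B-B'$, there is a $y\in B'-B$ for which $(B-x)\cup y$ and $(B'-y)\cup
x$ are bases and
\begin{equation*}
  \nu(B)+\nu(B')\geq\nu\bigl((B-x)\cup y\bigr)+\nu\bigl((B'-y)\cup x\bigr).
\end{equation*}
If $\nu$ is a valuation of $M$, and if $C$ and $D$ are disjoint sets
with $C$ independent and $D$ coindependent, then $B\mapsto\nu(B\cup
C)$ is clearly a valuation of $M/C\del D$.  A valuation is
\emph{trivial} if it has the form $\nu(B)=c+\sum_{x\in B}w(x)$ for
some constant $c$ and some real function $w$ on the ground set.  A
matroid is \emph{rigid} if all of its valuations are trivial.  Duals
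of rigid matroids are rigid.

We use two known results on valuations.  The first is due to Dress and
Wenzel~\cite{dw}.  The second is a special case of Murota's induction
theorem~\cite[Section 5.2]{mur}, applied to the truncation of $L$ to
the rank of $\Gamma(L)$.

\begin{thm}\label{thm:dw}
  Binary matroids are rigid, as are finite projective geometries of
  rank at least three.
\end{thm}

\begin{thm}\label{thm:mur}
  Give each edge of $\Gamma$ a real cost.  For each basis $B$ of
  $\Gamma(L)$, let $\nu(B)$ be the least total cost of a matching of
  $B$ onto an independent set of $L$.  Then $\nu$ is a valuation of
  $\Gamma(L)$.
\end{thm}

Let $\lambda(X)=r(X)+r(E-X)-r(M)$.  This is the difference between the
largest and the smallest value of $|B\cap X|$ over all bases $B$ of
$M$.

\begin{lemma}\label{lem:two}
  Let $\nu$ be a trivial valuation of a connected matroid $M$.  If the
  set of values of $\nu$ is $\{0,1\}$, then there are a set $X$ with
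  $\lambda(X)=1$ and a constant $c$ such that $\nu(B)=|B\cap X|-c$ for
  all bases $B$.
\end{lemma}

\begin{proof}
  Let $w$ be as in the definition of a trivial valuation.  Any two
  elements $x$ and $y$ lie in a common circuit, so some basis $B$ has
  $x\in B$ and $y\notin B$, with $(B-x)\cup y$ also a basis.  Hence
  $|w(x)-w(y)|\in\{0,1\}$.  Since $\nu$ is not constant, $w$ takes
  exactly two values, and they differ by one.  Let $X$ be the set on
  which $w$ takes the larger value.  Then $\nu(B)-|B\cap X|$ is
  constant, and so $\lambda(X)=1$.
\end{proof}

\section{Rigid Minors of Unions and Induced Matroids}\label{sec:minor}

Throughout this section, $N$ is a $3$-connected rigid matroid with at
least four elements.  Any induced matroid can be built by repeatedly
merging two elements into one, so we begin with a single such step.

\begin{lemma}\label{lem:merge}
  Let $e$ and $f$ be distinct elements of a matroid $L$.  Let $M$ be
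  the matroid on $(E(L)-\{e,f\})\cup p$ that is induced from $L$ by
  joining the new element $p$ to both $e$ and $f$, and joining each
  other element to itself.  If $M$ has an $N$-minor, then so does $L$.
\end{lemma}

\begin{proof}
  Write $N=M/C\del D$ with $C$ independent and $D$ coindependent.
  Since $M\del p=L\del\{e,f\}$, we may assume that $p\notin D$.  Let
  $L_e$ be $L\del f$ with $e$ renamed $p$, and let $L_f$ be $L\del e$
  with $f$ renamed $p$.  A set is independent in $M$ if and only if it
  is independent in $L_e$ or in $L_f$.  Consequently, if $B\cup C$ is
  independent in $L_e$ for every basis $B$ of $N$, then $N=L_e/C\del
  D$ and we are done.  The same holds for $L_f$, so we assume that
  neither of these cases occurs.

  For a basis $B$ of $N$, set $\nu(B)=0$ if $B\cup C$ is independent
  in $L_e$, and set $\nu(B)=1$ otherwise.  Giving the edge $pf$ cost
  $1$ and all other edges cost $0$ in Theorem~\ref{thm:mur} shows that
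  $\nu$ is a valuation of $N$.  It is trivial since $N$ is rigid, and
  by our assumption it takes both values.  Since $N$ is $3$-connected,
  either the set $X$ in Lemma~\ref{lem:two} or its complement is a
  singleton $\{x\}$.  Thus, the bases $B$ with $\nu(B)=0$ are either
  exactly those that avoid $x$ or exactly those that contain $x$.

  Suppose that $p\in E(N)$.  Each basis that avoids $p$ has value $0$.
  The matroid $N\del p$ is connected and has at least three elements,
  so each of its elements is in some, but not all, of its bases.  It
  follows that $x=p$.  So each basis that contains $p$ has value $1$,
  and therefore $B\cup C$ is independent in $L_f$ for every basis $B$
  of $N$.  This contradicts our assumption, so $p\in C$.

  Let $L'=L/(C-p)\del D$, which is a matroid on $E(N)\cup\{e,f\}$.  A
  subset $I$ of $E(N)$ is independent in $N$ if and only if $I\cup e$
  or $I\cup f$ is independent in $L'$.  Let $P=L'/e\del f$.  The bases
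  of $P$ are the bases $B$ of $N$ with $\nu(B)=0$, and $B\cup f$ is
  independent in $L'$ for each other basis $B$ of $N$.  In the two
  cases below, $I$ denotes a subset of $E(N)-x$.

  First assume that the bases of $P$ are the bases of $N$ that avoid
  $x$.  Then $x$ is a loop of $P$ but not of $L'$, so $x$ and $e$ are
  parallel in $L'$.  We claim that $L'/e\del x$ is isomorphic to $N$,
  with $f$ in the role of $x$.  The set $I$ is independent in $L'/e$
  if and only if it is contained in a basis of $N$ that avoids $x$,
  that is, if and only if it is independent in $N$.  The set $I\cup f$
  is independent in $L'/e$ if and only if $I\cup\{x,f\}$ is
  independent in $L'$.  Since all bases of $N$ that contain $x$ have
  value $1$, this holds if and only if $I\cup x$ is independent in
  $N$.  This proves the claim.

  Now assume that the bases of $P$ are the bases of $N$ that contain
  $x$, so $x$ is a coloop of $P$.  We claim that the restriction of
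  $L'$ to $(E(N)-x)\cup e$ is isomorphic to $N$, with $e$ in the role
  of $x$.  The set $I\cup e$ is independent in $L'$ if and only if $I$
  is independent in $P$, which holds if and only if $I\cup x$ is
  independent in $N$.  In particular, $(E(N)-x)\cup e$ has rank $r(N)$
  in $L'$.  Take a basis $B$ of $N$ that avoids $x$.  Since $B\cup f$
  is independent in $L'$, the set $B$ spans $E(N)-x$ in $L'$, and $f$
  is not in the closure of $E(N)-x$.  Hence, if $I$ is independent in
  $L'$, then so is $I\cup f$, and $I$ is independent in $N$.
  Conversely, independent sets of $N$ are independent in $L'$.  This
  proves the second claim.
\end{proof}

\begin{thm}\label{thm:induced}
  If an induced matroid $\Gamma(L)$ has an $N$-minor, then so does
  $L$.
\end{thm}

\begin{proof}
  We induct on the sum, over all elements $p$ of $\Gamma(L)$, of
  $\max(\deg(p)-1,0)$.  If the sum is zero, then $\Gamma(L)$ is
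  obtained from a restriction of $L$ by adding loops and parallel
  elements, and the result holds since $N$ is simple.  Otherwise,
  choose an element $p$ of degree at least two.  Form $\Gamma'$ by
  replacing $p$ with two vertices, $e$ and $f$, and dividing the edges
  at $p$ between them so that each gets at least one.  This lowers the
  sum by one.  The matroid $\Gamma(L)$ is obtained from $\Gamma'(L)$
  as in Lemma~\ref{lem:merge}, so $\Gamma'(L)$ has an $N$-minor, and
  the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
  The union is induced from the direct sum of its factors, so this
  direct sum has an $N$-minor.  Since $N$ is connected, one of the
  summands has an $N$-minor.
\end{proof}

\section{Characterizations of Irreducible Matroids}\label{sec:char}

We give three settings in which Welsh's problem has a positive answer.
The first is an extension of Theorem~\ref{thm:cun}, with a short proof
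that uses the same kind of valuation as in the last section.

\begin{thm}\label{thm:rigid}
  A loopless rigid matroid $M$ with at least two elements is
  irreducible if and only if $M$ and all of its single-element
  deletions are connected.
\end{thm}

\begin{proof}
  The necessity of the condition is well known and does not use
  rigidity.  A disconnected loopless matroid is clearly reducible.  If
  $M$ is connected and $(X_1,X_2)$ is a $1$-separation of $M\del e$,
  then $M$ is the series connection, and so the union, of $M/X_1$ and
  $M/X_2$ (see~\cite[Sections 7.1 and 11.3]{ox}); both of these have
  positive rank.

  For the converse, suppose that $M$ and its single-element deletions
  are connected and that $M=M_1\vee M_2$ with both ranks positive.
  Choose the factors so that as few elements as possible are nonloops
  of both.  Since $M$ is connected, there is such an element $e$.  If
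  turning $e$ into a loop of one factor did not change the union, then
  by Corollary~\ref{cor:pos} it would not change the rank of that
  factor, and we would contradict our choice.

  For a basis $B$ of $M$, set $\nu(B)=0$ if $B=I_1\cup I_2$ for some
  independent sets $I_i$ of $M_i$ with $e\notin I_2$, and set
  $\nu(B)=1$ otherwise.  By Theorem~\ref{thm:mur}, $\nu$ is a
  valuation, so it is trivial.  Bases that avoid $e$ have value $0$.
  Some basis has value $1$, as otherwise we could make $e$ a loop of
  $M_2$.  Let $X$ be as in Lemma~\ref{lem:two}.  All bases of $M\del
  e$ meet $X-e$ in the same number of elements, so $X-e$ is a
  separator of the connected matroid $M\del e$.  Since $X$ is a
  nonempty proper subset of $E$, it is either $\{e\}$ or $E-e$.  In
  the second case the bases that avoid $e$ would have the larger
  value, so $X=\{e\}$.  Thus, every basis that contains $e$ has value
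  $1$.  It follows that we can make $e$ a loop of $M_1$, which is a
  contradiction.
\end{proof}

We turn to factors of rank one.  Recall that a \emph{modular cut} of
$M$ is a family of flats that contains every flat above one of its
members and contains the intersection of each modular pair of its
members.  If $M_2$ has rank $r(M)-1$ and all of its flats are flats of
$M$, then the flats $F$ of $M$ with $r_2(F)=r(F)-1$ form a modular
cut.  Conversely, each nonempty modular cut $\mcC$ that omits some
flat gives such a matroid $M_2$, in which $r_2(X)$ is $r(X)-1$ if
$\cl(X)\in\mcC$ and is $r(X)$ otherwise~\cite[Sections 7.2 and
7.3]{ox}.

\begin{thm}\label{thm:one}
  Let $M$ be a matroid with no coloops, let $Z$ be a proper flat of
  $M$, and let $M_1$ be the matroid of rank one on $E$ whose set of
  loops is $Z$.  There is a matroid $M_2$ with $M=M_1\vee M_2$ if and
  only if $Z$ is not in the modular cut generated by the cyclic flats
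  that are not contained in $Z$.
\end{thm}

\begin{proof}
  Assume that $M=M_1\vee M_2$.  By Lemma~\ref{lem:union} and
  Corollary~\ref{cor:pos}, the flats $F$ with $r_2(F)=r(F)-1$ form a
  modular cut, and it contains each cyclic flat that is not contained
  in $Z$.  It omits $Z$ since $r_2(Z)=r_1(Z)+r_2(Z)\geq r(Z)$.

  Conversely, assume that the modular cut $\mcC$ in the statement
  omits $Z$.  It contains $E$, so it defines a matroid $M_2$ as above.
  If $X\subseteq Z$, then $\cl(X)\notin\mcC$, so $r_1(X)+r_2(X)=r(X)$.
  For all other sets $X$ we have $r_1(X)=1$ and $r_2(X)\geq r(X)-1$,
  and equality holds if $X\in\mcZ(M)$.  Now apply
  Lemma~\ref{lem:union}.
\end{proof}

By part (2) of Lemma~\ref{lem:union}, the loops of any factor of $M$
form a flat of $M$, so this result accounts for all factors of rank
one.  It is the main ingredient in the first half of
Theorem~\ref{thm:dich}.

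\begin{thm}\label{thm:four}
  Reducibility can be decided in polynomial time for matroids of rank
  at most four.
\end{thm}

\begin{proof}
  We may assume that $M$ is connected and has at least two elements.
  It has polynomially many flats, so we can use Theorem~\ref{thm:one}
  to test for a factor of rank one.  It remains to decide, when
  $r(M)=4$, whether $M=M_1\vee M_2$ with $r(M_1)=r(M_2)=2$.  The set
  $Z_i$ of loops of $M_i$ would be a flat of $M$ of rank at most two.
  We try each pair $(Z_1,Z_2)$ of such flats in turn.

  Consider a matroid $M_i$ of rank two whose flats are flats of $M$
  and whose set of loops is $Z_i$.  It is determined by the family
  $\mcP_i$ of flats $F$ of $M$ with $r_i(F)\leq 1$.  The families that
  arise in this way are those for which
  \begin{itemize}
  \item[(a)] $\cl(Z_i\cup x)\in\mcP_i$ for all $x\in E$,
  \item[(b)] each flat contained in a member of $\mcP_i$ is in
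    $\mcP_i$,
  \item[(c)] if $F,F'\in\mcP_i$ and $F\cap F'\not\subseteq Z_i$, then
    $\cl(F\cup F')\in\mcP_i$, and
  \item[(d)] $E\notin\mcP_i$.
  \end{itemize}
  Indeed, by these conditions, removing $Z_i$ from the maximal members
  of $\mcP_i$ gives a partition of $E-Z_i$ with at least two blocks,
  which we take as the parallel classes of $M_i$.

  We have $r_i(X)=r_i(\cl(X))\leq r(X)$ for all $X$.  So it suffices
  to impose inequality (\ref{eq:low}) on all flats of $M$.  Also,
  inequality (\ref{eq:up}) is automatic for $E$ and for subsets of
  $Z_1$ or $Z_2$.  For the remaining cyclic flats it says that there
  are none of rank one, that those of rank two are in
  $\mcP_1\cap\mcP_2$, and that those of rank three are in
  $\mcP_1\cup\mcP_2$.  We check the first of these requirements
  directly.  We then compute the least family $\mcQ_i$ that satisfies
  (a)--(c) and contains the remaining cyclic flats of rank two.  If
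  $E\in\mcQ_i$, then we reject the pair $(Z_1,Z_2)$.

  For a set $\mcH_i$ of planes of $M$ that includes all planes in
  $\mcQ_i$, consider the family that consists of $\mcQ_i$ and all
  flats contained in members of $\mcH_i$.  It satisfies (a)--(d) if
  and only if each $H\in\mcH_i$ contains every member of $\mcQ_i$ that
  meets $H-Z_i$, and distinct members of $\mcH_i$ are disjoint outside
  $Z_i$.  If there is a solution $(\mcP_1,\mcP_2)$, then there is one
  in which both families have this form.  To see this, let $\mcH_i$ be
  the set of planes in $\mcP_i$.  The resulting families satisfy
  (a)--(d) and inequality (\ref{eq:up}), and passing to them does not
  lower any rank.

  Introduce a Boolean variable for each statement $H\in\mcH_i$.  Each
  condition on $\mcH_i$ in the last paragraph is a clause with at most
  two literals, and so is the requirement that a cyclic plane be in
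  $\mcH_1\cup\mcH_2$.  Finally, if inequality (\ref{eq:low}) fails for
  a flat, then it already fails because of at most one member of
  $\mcH_1$ and at most one member of $\mcH_2$.  Thus, we have an
  instance of $2$-satisfiability of polynomial size, and such
  instances can be solved in polynomial time~\cite{apt}.
\end{proof}

\section{Irreducibility in Rank Five and Above}\label{sec:hard}

In this section we fix $t\geq 5$ and complete the proof of
Theorem~\ref{thm:dich}.  Reducibility in rank $t$ is in NP, since the
bases of two factors can be listed, and the union checked, in
polynomial time.

We use the following problem.  An \emph{instance} is a set $V$ of
variables with a family of $3$-element subsets of $V$, called clauses;
a \emph{solution} is a set $T\subseteq V$ that meets each clause in
exactly one variable.  Deciding whether there is a solution is
NP-complete~\cite{sch}.  We need a routine refinement of this fact.

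\begin{lemma}\label{lem:sat}
  The problem remains NP-complete for instances in which any two
  clauses share at most one variable, each clause is disjoint from
  some other clause, and $|V|>6$.
\end{lemma}

\begin{proof}
  Take the nine points of the affine plane of order three as
  variables, and take the lines in three of its four parallel classes
  as clauses.  A solution has three points, no two of them in a common
  clause, so the solutions are exactly the lines of the fourth class.
  Hence this configuration forces two chosen points on such a line to
  be both in $T$ or both outside $T$, and it allows either outcome.
  Given a nonempty instance, replace the occurrences of each variable
  by distinct copies.  Tie consecutive copies together with one such
  configuration, using seven new variables each time.  Finally, add
  two disjoint clauses on six new variables.
\end{proof}

Fix an instance as in the lemma, and order the three variables in each
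clause.  Set $k=t-5$.  We construct a matroid $M$ of rank $t$ whose
ground set is the disjoint union of three sets, $A$, $K$, and $W$.

The set $A$ is the union of sets $H_v$, one for each $v\in V$.  Each
$H_v$ has five elements that are in no other such set.  In addition,
for each clause $c=(u,v,w)$ there are two elements, $a_c$ and $b_c$;
we put $a_c$ in $H_u$, $H_v$, and $H_w$, and we put $b_c$ in $H_u$ and
$H_v$.  Note that $|H_u\cap H_v|\leq 2$ whenever $u\ne v$.  Let $K_0$
be a set of $k$ new elements.  Any two of the sets $K_0\cup H_v$ share
at most $t-3$ elements, so these sets are the dependent hyperplanes of
a paving matroid of rank $t$ on $K_0\cup A$.  Replace each element of
$K_0$ by a parallel pair, let $K$ be the union of these pairs, and
call the resulting matroid $M_A$.

The set $W$ is the union of $m$ disjoint $3$-element sets, which we
call \emph{triples}.  Here $m$ depends only on $t$.  We choose it, by
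Ramsey's theorem, so that for any coloring of the sets of triples with
$t+1$ colors, there are $t$ triples on whose subsets the color depends
only on the size.  For $s\in\{2,t-2\}$, let $N_s$ be the matroid on
$W$ whose parallel classes are the triples and whose simplification is
$U_{s,m}$.  Let $M_W=N_2\vee N_{t-2}$.  Each triple is a circuit of
$M_W$.  By Lemma~\ref{lem:union}, all cyclic flats of $M_W$ are unions
of triples, and a union of $j$ triples has rank
\begin{equation}\label{eq:triples}
  \min(j,2)+\min(j,t-2).
\end{equation}

Let $M$ be the truncation of $M_A\oplus M_W$ to rank $t$.  Its bases
can be listed in polynomial time, and it has no coloops.  Its proper
cyclic flats are the hyperplanes $K\cup H_v$ and the sets of rank less
than $t$ that are unions of triples and pairs in $K$.  The next two
lemmas complete the proof of Theorem~\ref{thm:dich}.

\begin{lemma}\label{lem:sound}
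  If $M$ is reducible, then the instance has a solution.
\end{lemma}

\begin{proof}
  Let $M=M_1\vee M_2$ with both ranks positive.  We use the three
  conclusions of Lemma~\ref{lem:union} freely.

  We first determine the ranks of the factors.  Choose $t$ triples so
  that the $M_1$-rank of a union of $j$ of them depends only on $j$.
  These unions are cyclic, so the same is true of the $M_2$-rank.  The
  chosen triples span $M$ and so span both factors.  Thus, each has
  positive rank in both factors, and hence rank one in both.  It
  follows that a union of $j$ of them has rank $\min(j,r(M_i))$ in
  $M_i$.  By comparing with formula (\ref{eq:triples}), we may assume
  that $r(M_1)=2$ and $r(M_2)=t-2$.

  The union of $t-3$ of the chosen triples is a cyclic flat of $M$
  that spans $M_1$, so it is a flat of $M_2$.  Hence all loops of
  $M_2$ are in $W$.  Each pair in $K$ is cyclic and has rank one in
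  $M$, so it consists of loops of $M_1$.  Therefore $r_2(K)=r(K)=k$,
  and $M_2/K$ has rank three.

  For each $v\in V$, the cyclic hyperplane $K\cup H_v$ spans one
  factor and is a hyperplane of the other.  Let $T$ be the set of
  variables $v$ for which it is a hyperplane of $M_1$.  For $v\notin
  T$, the set $H_v$ is a line of $M_2/K$.

  Suppose that a clause $c$ has at least two variables in $T$.  Then
  $a_c$ is in two different flats of rank one of $M_1$, so it is a
  loop of $M_1$.  It is therefore in $H_x$ for all $x\in T$, and so
  $T\subseteq c$.  Suppose instead that a clause $c=(u,v,w)$ has no
  variable in $T$.  Then $H_u\cap H_v=\{a_c,b_c\}$ is a flat of
  $M_2/K$ of rank at most one.  It properly contains the flat $H_u\cap
  H_v\cap H_w=\{a_c\}$, so $a_c$ is a loop of $M_2/K$.  Hence $a_c\in
  H_x$ for all $x\notin T$, and so $V-T\subseteq c$.

  If either situation arose for a clause $c$, then the other would
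  arise for any clause $c'$ that is disjoint from $c$.  This would
  give $V=c\cup c'$, contrary to $|V|>6$.  Thus, $T$ is a solution.
\end{proof}

\begin{lemma}\label{lem:complete}
  If the instance has a solution, then $M$ is reducible.
\end{lemma}

\begin{proof}
  Let $T$ be a solution.  The sets $H_v$ with $v\in T$ are pairwise
  disjoint.  Let $M_1$ be the matroid of rank two whose set of loops
  is $K$ and whose nontrivial parallel classes are these sets and the
  triples.

  To define $M_2$, we first define a loopless matroid $Q$ of rank
  three on $A$.  Its nontrivial parallel classes are the pairs
  $\{a_c,b_c\}$ for which the last variable of $c$ is in $T$.  Its
  lines with more than two parallel classes are the sets $H_v$ with
  $v\notin T$.  Each of these sets is a union of parallel classes, and
  any two of them share at most one class, so $Q$ exists.  For $v\in
  T$, the set $H_v$ contains no parallel pair of $Q$ and has at most
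  two elements on each of these lines, so any three of its elements
  form a basis of $Q$.

  For $X\subseteq E(M)$, let $\kappa(X)$ be the number of pairs in $K$
  that meet $X$, let $j(X)$ be the number of triples that meet $X$,
  and let $q(X)=r_Q(X\cap A)$.  The function
  \begin{equation*}
    s(X)=\min\bigl(\kappa(X)+|X\cap A|,\ k+q(X)\bigr)
  \end{equation*}
  is the rank function of a matroid on $K\cup A$: adjoin $K_0$ to $Q$
  as a set of loops, take the $k$-th Higgs lift, and replace each
  element of $K_0$ by a parallel pair.  Let $M_2$ be the matroid with
  \begin{equation*}
    r_2(X)=\min\bigl(t-2,\ j(X)+s(X)\bigr).
  \end{equation*}
  Both $M_1$ and $M_2$ have positive rank.  We show that $M=M_1\vee
  M_2$ by using Lemma~\ref{lem:union}.

  Inequality (\ref{eq:up}) is clear for $E(M)$.  For $F=K\cup H_v$, we
  have $r_1(F)=1$ if $v\in T$, and $r_2(F)\leq k+2=t-3$ if $v\notin
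  T$; in both cases $r_1(F)+r_2(F)\leq t-1$.  Any other proper cyclic
  flat $F$ is a union of triples and pairs in $K$, and
  \begin{equation*}
    r_1(F)+r_2(F)\leq\min(j(F),2)+j(F)+\kappa(F)=r(F).
  \end{equation*}

  To prove inequality (\ref{eq:low}), let $I$ be independent in $M$,
  and write $\kappa$, $j$, $q$, and $s$ for the values of these
  functions at $I$.  Note that $|I\cap K|=\kappa\leq k$, that $|I\cap
  W|\leq j+2$, and that $I$ has at most two elements in each triple.
  If $r_1(I)=0$, then $I\subseteq K$ and $r_2(I)=|I|$.

  Assume that $r_1(I)=1$.  If $|I-K|\leq 2$, then
  $r_2(I)\geq\kappa+1\geq|I|-1$.  Otherwise, $I-K\subseteq H_v$ for
  some $v\in T$.  Then $q=3$ and $|I|\leq t-1$, so
  $r_2(I)=\min(t-2,|I|)\geq|I|-1$.

  Finally, assume that $r_1(I)=2$.  Since $|I|\leq t$, it suffices to
  show that $j+s\geq|I|-2$.  If $s=\kappa+|I\cap A|$, then this
  follows from $|I\cap W|\leq j+2$.  So assume that $s=k+q$ and
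  $|I\cap A|>q$; in particular, $q\geq 1$.  If $j+q\geq 3$, then
  $j+s\geq t-2$, as needed.  Two cases remain.
  \begin{itemize}
  \item[(i)] If $q=1$ and $j\leq 1$, then $|I\cap A|=2$ and $|I\cap
    W|\leq j+1$.  Thus, $|I|\leq k+j+3=j+s+2$.
  \item[(ii)] If $q=2$ and $j=0$, then $I\cap A$ is contained either
    in some $H_v$ or in the union of two parallel classes of $Q$.  In
    both cases $|I|\leq k+4=j+s+2$.\qedhere
  \end{itemize}
\end{proof}

\section{Observations and Applications}\label{sec:app}

We start with Recski's conjecture, which we get for any number of
factors and for all minors of the union.

\begin{thm}\label{thm:recski}
  Every binary minor of a union of graphic matroids is graphic.  In
  particular, a union of graphic matroids is either graphic or
  nonbinary.  The same statements hold for cographic matroids and for
  regular matroids.
\end{thm}

\begin{proof}
  By Tutte's theorems~\cite[Chapter 10]{ox}, the binary excluded
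  minors for graphic matroids are $F_7$, $F_7^*$, $M^*(K_5)$, and
  $M^*(K_{3,3})$; those for cographic matroids are their duals; and
  those for regular matroids are $F_7$ and $F_7^*$.  All of these are
  $3$-connected, and they are rigid by Theorem~\ref{thm:dw}.  By
  Theorem~\ref{thm:minor}, none of them is a minor of a union unless
  it is a minor of a factor.
\end{proof}

By Theorem~\ref{thm:induced}, the same conclusions hold for all
matroids that are induced from graphic, cographic, or regular
matroids.

Ingleton~\cite{ing} called a class of matroids \emph{complete} if it
is closed under minors, duals, direct sums, truncations, and induction
by directed graphs.  Equivalently, the class is closed under minors,
duals, direct sums, and principal extensions (see~\cite{bs}).  The
smallest complete class that contains a matroid of positive rank is
the class of gammoids, and Sims~\cite{sims} proved that the matroids
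with no $M(K_4)$-minor form a complete class.  Her theorem is the case
$\mcN=\{M(K_4)\}$ of the next result.

\begin{thm}\label{thm:complete}
  Let $\mcN$ be a set of $3$-connected rigid matroids, each with at
  least four elements, that is closed under duality up to isomorphism.
  The matroids that have no minor isomorphic to a member of $\mcN$
  form a complete class.
\end{thm}

\begin{proof}
  The class is clearly closed under minors, duals, and direct sums.
  The principal extension of $L$ on a flat $F$ is induced from $L$ by
  joining the new element to all elements of $F$ and each old element
  to itself.  So Theorem~\ref{thm:induced} gives closure under
  principal extensions.
\end{proof}

\begin{cor}
  There are $2^{\aleph_0}$ complete classes of matroids.
\end{cor}

\begin{proof}
  For a set $S$ of primes, let $\mcN$ consist of the planes $PG(2,p)$
  with $p\in S$ and their duals.  These matroids are rigid by
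  Theorem~\ref{thm:dw}.  Since $PG(2,p)$ is representable only in
  characteristic $p$, the resulting complete class contains $PG(2,p)$
  if and only if $p\notin S$.  Thus, different sets $S$ give different
  classes.
\end{proof}

Rigidity cannot be dropped from Theorem~\ref{thm:minor} or
Theorem~\ref{thm:rigid}: the uniform matroid $U_{2,4}$ and the whirls
are $3$-connected and transversal, so they are unions of matroids of
rank one.  However, both proofs use only that every valuation with
values in $\{0,1\}$ is trivial, so both theorems hold under this
weaker hypothesis.

Finally, we note what our results leave open.  Theorem~\ref{thm:cun}
gives a polynomial-time test for the irreducibility of a matroid that
is given by a binary matrix.  The matroids in Section~\ref{sec:hard}
have unbounded size and fixed rank and, apart from the pairs in $K$,
are simple, so no single finite field represents them all.  We do not
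know the complexity of deciding irreducibility for matroids that are
given by matrices over $GF(q)$ when $q\geq 3$ is fixed.

\end{document}
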